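# Gaussian Interference Channels with Confidential Messages: The Secrecy Capacity Region Under Weak Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact secrecy capacity region of the two-user Gaussian interference channel with confidential messages, for all transmit powers, when the cross gains are below a threshold that depends polynomially on the powers. It equals the *artificial noise* region proposed by Liu, Marić, Spasojević and Yates. The secrecy capacity of the Gaussian wiretap channel with a helper follows in the same regime. We also find the secrecy sum capacity under an explicit, milder condition, which at high power allows interference up to about 10 dB below the noise. Finally, we show that a lattice scheme strictly improves on artificial noise even for some channels whose interference is arbitrarily far below the noise, so a polynomial threshold is unavoidable. The main tool in the converse is an interpolation that limits how well the randomization of one encoder can be aligned with the signal of the other.

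## I. Introduction

The secrecy capacity of a single link with an eavesdropper has been known since the work of Wyner [2], Csiszár and Körner [3], and Leung-Yan-Cheong and Hellman [4]. Liu, Marić, Spasojević and Yates [1] considered two links in which each receiver eavesdrops on the other's message. For the Gaussian interference channel they proposed that one transmitter spend part of its power on artificial noise, a form of cooperative jamming [5]. They showed that this improves on simpler schemes, but gave no matching converse.

The Gaussian broadcast version of the problem has since been solved [6]. For the interference channel, progress has mostly taken the form of approximations. He and Yener [7] showed that structured codes beat Gaussian codes at high power, and Xie and Ulukus [8] found the secure degrees of freedom for almost all gains. Chen [9] found the secure sum generalized degrees of freedom of the symmetric channel, and the sum capacity under weak interference to within 11 bits. The one-sided channel is treated at high power in [10]. For the wiretap channel with a helper, in which the second transmitter has no message, inner and outer bounds are given in [11] and high-power asymptotics in [12].

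Without secrecy, the capacity region is known to within one bit [13]. Exact results under weak interference include the sum capacity in the noisy-interference regime [14]–[16] and the corner points [17]. A perturbative sum-capacity result for discrete channels appears in [18].

In this paper we prove that the scheme of [1] achieves the entire secrecy capacity region when the interference is sufficiently weak. To our knowledge, this is the first exact determination of a nontrivial secrecy capacity region for an open set of Gaussian interference channels. We also give an explicit noisy-interference condition for the secrecy sum capacity. In the other direction, we show that artificial noise is strictly suboptimal for both numerical examples of [1].

The main obstacle is that a stochastic encoder can make its randomization serve two purposes. Transmitter 1 must randomize to hide its message from receiver 2. If that randomization is aligned with the signal of transmitter 2, it also hides the second message from receiver 1. Our lattice scheme obtains this second effect for free. The converse must show that it always costs more than it gains when the cross gains are small.

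We use several known tools: the I-MMSE relation [19], [20], the single-crossing property [21], [22], genies with correlated noise [14]–[16], and projection of score functions [23]. Choosing the strength of a genie by a pigeonhole argument is in the spirit of [24]. The interpolation in Sec. IV-B was suggested by Verdú's formula for mismatched estimation [25]. The lattice scheme combines the scaling of Erez and Zamir [26] with Gaussian coset coding as in [27].

Sec. II gives the model, and Sec. III states the results. The outer bounds are proved in Sec. IV and the lattice inner bound in Sec. V. Sec. VI concludes.

## II. Definitions and Notations

### A. Notations

Logarithms are natural. Random vectors take values in $\mathbb R^n$ and have finite second moments. We normalize per dimension:

$$\langle A,B\rangle=\tfrac1n\mathsf E[A^{\mathsf T}B],\qquad \|A\|^2=\langle A,A\rangle,\qquad \operatorname{Var}(A|U)=\|A-\mathsf E[A|U]\|^2,$$

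$$\mathsf I=\tfrac2n I,\qquad \mathsf h=\tfrac2n h-\log 2\pi e .$$

Thus $\mathsf h(A|U)\le\log\operatorname{Var}(A|U)$. The score of $A$ given $U$ is $\rho=\nabla\log p(A|U)$, and $J(A|U)=\|\rho\|^2$. The letter $Z$, with or without decoration, denotes a standard Gaussian vector, independent of the other variables unless stated otherwise.

### B. The Gaussian Interference Channel with Confidential Messages

Over $n$ channel uses the outputs are

$$Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2. \tag{1}$$

Transmitter $t$ maps a uniform message $W_t$ to $X_t$ by a stochastic encoder, subject to $\|X_t\|^2\le P_t$, where $P_t>0$. The pairs $(W_1,X_1)$ and $(W_2,X_2)$ are independent. A rate pair is achievable if there are codes of those rates with vanishing error probabilities and

$$\tfrac1nI(W_1;Y_2)\to0,\qquad \tfrac1nI(W_2;Y_1)\to0. \tag{2}$$

The secrecy capacity region $\mathbb C$ is the closure of the set of achievable pairs.

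### C. Artificial Noise

We use the inner bound of [1, Theorem 2], applied as in that paper to Gaussian channels. For independent pairs $(V_1,X_1)$, $(V_2,X_2)$ satisfying the power constraints, the rates

$$2R_1=\mathsf I(V_1;Y_1)-\mathsf I(V_1;Y_2|V_2),\qquad 2R_2=\mathsf I(V_2;Y_2)-\mathsf I(V_2;Y_1|V_1) \tag{3}$$

are achievable whenever they are nonnegative.

Suppose all signals are Gaussian and transmitter 2 uses power $p$, of which $q$ is artificial noise. Then (3) gives

$$\begin{aligned}
r_1(p,q)&=\tfrac12\log\Big(1+\frac{P_1}{1+a^2p}\Big)-\tfrac12\log\Big(1+\frac{b^2P_1}{1+q}\Big),\\
r_2(p,q)&=\tfrac12\log\frac{1+p+b^2P_1}{1+q+b^2P_1}-\tfrac12\log\frac{1+a^2p}{1+a^2q}.
\end{aligned}\tag{4}$$

Let $\mathbb R_{\rm AN}$ be the convex hull of the rectangles $[0,r_1^+]\times[0,r_2^+]$ over $0\le q\le p\le P_2$, together with those obtained by exchanging the roles of the users. Then $\mathbb R_{\rm AN}\subseteq\mathbb C$ [1, Sec. III-D]. The region in [1] also lets the non-jamming transmitter lower its power. Our results hold for either definition.

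## III. Main Results

### A. The Secrecy Capacity Region

Put $\Lambda=2+P_1+P_2+1/P_1+1/P_2$.

**Theorem 1** [secrecy capacity region]. *There is an absolute constant $K$ such that $\mathbb C=\mathbb R_{\rm AN}$ whenever*

$$|a|,\,|b|\le\Lambda^{-K}. \tag{5}$$

*Proof:* See Secs. IV-A to IV-D.

We have not optimized $K$, and the value that the proof gives is large.

**Corollary 1** [wiretap channel with a helper]. *Under (5), if transmitter 2 has no message, the secrecy capacity of the first link is $\max_{0\le p\le P_2}r_1(p,p)$.*

*Proof:* Take $\mu=0$ in (29) below, and note that $r_1$ is nondecreasing in $q$. ∎

**Example 1** [symmetric channel]. Let $P_1=P_2=P$ and $0<a=b<1$. The derivative of $r_1(p,p)$ has the sign of

$$(1+a^2p)(1+a^2p+P)-(1+p)(1+p+a^2P)=(1-a^2)\big[P-2p-(1+a^2)p^2\big].\tag{6}$$

So the unique best power for Gaussian jamming is

$$p^*=\frac{\sqrt{1+(1+a^2)P}-1}{1+a^2}<P. \tag{7}$$

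Under (5), no use of the remaining power $P-p^*$ can help, whether structured or not.

### B. The Secrecy Sum Capacity

**Theorem 2** [noisy interference]. *Suppose that $a^2(P_2+2)\le\frac1{10}$ and $b^2(P_1+2)\le\frac1{10}$. Then the secrecy sum capacity is*

$$\tfrac12\log\frac{(1+P_1+a^2P_2)(1+P_2+b^2P_1)}{(1+a^2P_2)^2\,(1+b^2P_1)^2}. \tag{8}$$

*Proof:* See Sec. IV-E.

**Remark 1.** The rate (8) equals $r_1(P_2,0)+r_2(P_2,0)$, so it needs no jamming. For the symmetric channel, (8) decreases in $P$ once $a^2P>1$, and then cannot be the capacity. At high power the condition is therefore sharp up to the constant $1/10$.

### C. Where Artificial Noise Fails

**Theorem 3** [lattice improvement]. *For the symmetric channel of Example 1, suppose that*

$$\frac{(1+p^*)(1+a^2p^*)}{P}<a^2P\le1+p^*. \tag{9}$$

*Then $(r_1(p^*,p^*),R_2)\in\mathbb C$ for some $R_2>0$, and this pair is not in $\mathbb R_{\rm AN}$.*

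*Proof:* See Sec. V.

**Remark 2.** Condition (9) holds for $a=0.2$ with $P=10$ ($p^*\approx2.28$) or $P=100$ ($p^*\approx8.89$), the two examples in [1]. Since $1+p^*\le\sqrt{1+P}$, it also holds whenever $2P^{-3/4}\le a\le P^{-1/2}$. Thus Theorem 1 is false for $K<3/4$. For large $P$ there are channels on which Gaussian signaling achieves the sum capacity but not the whole region.

## IV. Outer Bound

By Fano's inequality and (2), as in [1, Sec. IV-B], any sequence of achievable codes has $2R_t\le\mathsf R_t+o(1)$, where

$$\mathsf R_1=\mathsf I(W_1;Y_1)-\mathsf I(W_1;Y_2|W_2),\qquad \mathsf R_2=\mathsf I(W_2;Y_2)-\mathsf I(W_2;Y_1|W_1).$$

We bound these quantities for arbitrary $n$ and arbitrary independent pairs $(W_t,X_t)$ with $\|X_t\|^2\le P_t$. For fixed inputs they are continuous in $(a,b)$, so we may assume $ab\ne0$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\Lambda$ and lie between two fixed powers of it. They do not depend on $n$, $a$, $b$ or the inputs. In proving Theorem 1 we impose finitely many conditions of the form $|a|,|b|\le c$, which together give (5).

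### A. Preliminaries

Let $m_{X|U}(\gamma)=\operatorname{Var}(X|U,\sqrt\gamma X+Z)$. Define the *power profile* $\pi_{X|U}$ by

$$m_{X|U}(\gamma)=\frac{\pi_{X|U}(\gamma)}{1+\gamma\,\pi_{X|U}(\gamma)}.$$

It is the power of the white Gaussian input that has the same estimation error at signal-to-noise ratio $\gamma$. We omit $U$ when it is constant. By the I-MMSE relation [19], for $r\ge0$ and $\pi=\pi_{X|U}$,

$$E_{X|U}(\gamma;r):=\mathsf I(X;\sqrt\gamma X+Z|U)-\log(1+\gamma r)=\int_0^\gamma\frac{\pi(t)-r}{(1+t\pi(t))(1+tr)}\,dt. \tag{10}$$

We use the gradient formula of [20] in the following form. If $Y_\theta=\theta A+B+\sqrt{s(\theta)}Z$ with $s(\theta)>0$, and $\rho$ is the score of $Y_\theta$ given $U$, then

$$\frac{d}{d\theta}\mathsf h(Y_\theta|U)=-2\langle A,\rho\rangle+\dot s\,\|\rho\|^2,\qquad \rho=-\mathsf E[Z/\sqrt s\,|\,U,Y_\theta]. \tag{11}$$

Our genies have the form $G=\sqrt\gamma X+N_G$. Here $N_G$ is standard Gaussian, independent of $X$, and jointly Gaussian with a channel noise $\sqrt sZ$. Their cross-covariance is $\lambda\sqrt\gamma$ times the identity, where $\gamma\lambda^2<s$. Then

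$$\alpha X+\sqrt sZ=\alpha'X+\sqrt{s'}Z'+\lambda\sqrt\gamma\,G,\qquad \alpha'=\alpha-\gamma\lambda,\quad s'=s-\gamma\lambda^2, \tag{12}$$

with $Z'$ independent of $(X,G)$. We call the choice $\lambda=-\alpha r$ the *decorrelating genie* with parameters $(\gamma,r)$. It satisfies

$$\alpha'=(1+\gamma r)\alpha,\qquad s'+\frac{\alpha'^2r}{1+\gamma r}=s+\alpha^2r. \tag{13}$$

In particular, if $r=\pi_X(\gamma)$, then $\operatorname{Var}(\alpha X+\sqrt sZ|G)=s'+\alpha'^2\pi_{X|G}(0)=s+\alpha^2r$.

The next three lemmas are proved in the Appendix. Lemma 1(a) is the single-crossing property.

**Lemma 1.**

(a) *The profile $\pi_{X|U}$ is nonincreasing, $\pi_{X|U}(0)=\operatorname{Var}(X|U)$, and $\pi_{X|U}\le\pi_X$.*

(b) *Let $Y=\alpha X+\sqrt sZ$ and $u=s+\alpha^2\pi_{X|U}(\alpha^2/s)$. Then $J(Y|U)=1/u$ and $\mathsf h(Y|U)\ge\log u$.*

(c) *If $G=\sqrt\gamma X+Z$, then $\pi_{X|G}(0)-\pi_{X|G}(t)\le\pi_X(\gamma)-\pi_X(\gamma+t)$.*

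**Lemma 2.** *Let $Y=X+\alpha T+\sqrt sZ$, with $X$ independent of $(U,T)$. Suppose $v\ge s+\alpha^2\operatorname{Var}(T|U)$, $\gamma v^2\le s/2$ and $r\ge\pi_X(\gamma)$. Then*

$$\mathsf I(X;Y|U)\le\log(1+r/v)+E_X(\gamma;r)+\eta,$$

*where*

$$\eta=\log(v-\gamma v^2)-\mathsf h\big(\alpha T+\sqrt{s-\gamma v^2}\,Z\,\big|\,U\big)\le\frac2s\Big[v-s-\alpha^2\pi_{T|U}(2\alpha^2/s)\Big].$$

**Lemma 3.** *Let $(U,T)$ be independent of $(G,N)$, and suppose that $T$ and $N$ each contain an independent white Gaussian summand. Let $\tau=\operatorname{Var}(T|U)$, $v_0=\operatorname{Var}(N|G)$ and $0<\kappa<v_0$. Then*

$$\mathsf h(T+N|U,G)\ge\mathsf h(T+\sqrt{v_0-\kappa}\,Z|U)+\log\frac{\tau+v_0}{\tau+v_0-\kappa}-\frac{v_0^2J(N|G)-v_0}{\kappa}.$$

Write $\pi_t=\pi_{X_t}$, and define

$$i(\gamma)=\mathsf I(X_1;\sqrt\gamma X_1+Z|W_1),\qquad \Gamma=i(1)-\mathsf I(X_1;Y_1|W_1)=\mathsf I(X_1;W_2,X_2|Y_1,W_1).$$

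The function $i$ is nondecreasing and concave. The quantity $\Gamma\ge0$ measures how much the randomization of transmitter 1 hides from receiver 1. By the chain rule,

$$\mathsf I(W_2;Y_1|W_1)=\mathsf I(W_2;X_1,Y_1|W_1)-\mathsf I(W_2;X_1|Y_1,W_1)\ge\mathsf I(W_2;aX_2+Z_1)-\Gamma. \tag{14}$$

Finally, put

$$\gamma_0=\frac1{2\Lambda^2},\qquad \delta=P_1-\pi_1(\gamma_0)\ge0.$$

### B. First Bound: Receiver 1

**Lemma 4.** *There is an integer $M\le C$, depending only on $\Lambda$, with the following property. Let*

$$\gamma^\sharp=(2+32M)a^2,\qquad p=\pi_2(\gamma^\sharp),\qquad \Delta=\int_{a^2}^{2a^2}(\pi_2(\gamma)-p)\,d\gamma\ge0 .$$

*If $|a|,|b|\le c$, then*

$$\mathsf I(W_1;Y_1)+i(b^2)\le\log\Big(1+\frac{P_1}{1+a^2p}\Big)-c\,(\delta+\Delta+\Gamma). \tag{15}$$

*Proof:* Write $W=W_1$, $X=X_1$, $k=a^2p$ and $\sigma^2=1+k+P_1$. Set

$$\varepsilon=\frac1{256\Lambda^2},\qquad \xi=i(1)-i(\varepsilon)\ge0.$$

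We may assume $k\le P_1/2$ and $b^2\le\varepsilon$. The constants in Steps 1 and 2 do not depend on $M$.

*Step 1: Interpolation.* For $\frac12\le\theta\le1$ let

$$Y^\theta=\theta X+aX_2+\sqrt s\,Z,\qquad s=s(\theta)=\theta\sigma^2-\theta^2P_1-k .$$

Since $s=\theta+(1-\theta)(\theta P_1-k)$, we have $\theta\le s\le1+P_1$. At $\theta=1$ this is the channel to receiver 1.

Put $\zeta=Z/\sqrt s$ and $w=\sigma^2-\theta P_1$. Then $w+\theta P_1=\sigma^2$ and $w-\theta P_1=\dot s$. So, for $U$ constant or $U=W$, formula (11) can be written as a difference of squares:

$$\sigma^2\frac{d}{d\theta}\mathsf h(Y^\theta|U)=\big\|\mathsf E[X+w\zeta|U,Y^\theta]\big\|^2-\big\|\mathsf E[X-\theta P_1\zeta|U,Y^\theta]\big\|^2 .$$

Subtract the two cases. The first square is at least as large for $U=W$, and the second is nonnegative for $U$ constant. Therefore

$$\sigma^2\frac d{d\theta}\mathsf I(W;Y^\theta)\le\big\|\mathsf E[X-\theta P_1\zeta|W,Y^\theta]\big\|^2. \tag{16}$$

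Define

$$\tilde x=X-\mathsf E[X|W,Y^\theta],\qquad \tilde z=\mathsf E[\zeta|X,Y^\theta]-\mathsf E[\zeta|W,Y^\theta],\qquad Q(\theta)=\|\tilde x-\theta P_1\tilde z\|^2 .$$

The vector $\mathsf E[\zeta|X,Y^\theta]=\mathsf E[\zeta|W,X,Y^\theta]$ is minus the score of $aX_2+\sqrt sZ$. It has mean zero and is independent of $X$. By Pythagoras and Lemma 1(b), the right side of (16) equals

$$\|X\|^2+\frac{\theta^2P_1^2}{s+a^2\pi_2(a^2/s)}-Q(\theta).$$

We have $\pi_2(a^2/s)\ge\pi_2(a^2/\theta)\ge p$. Also $s+k=\theta w$, so $P_1+\theta^2P_1^2/(s+k)=\sigma^2P_1/w$. Hence

$$\frac d{d\theta}\mathsf I(W;Y^\theta)\le\frac{P_1}{\sigma^2-\theta P_1}-c\,a^2\big(\pi_2(a^2/\theta)-p\big)-\frac{Q(\theta)}{\sigma^2}.$$

Integrate, substituting $\gamma=a^2/\theta$ in the middle term. With $\bar Q=\int_{1/2}^1Q\,d\theta$, we get

$$\mathsf I(W;Y_1)\le\mathsf I(W;Y^{1/2})+\log\frac{\sigma^2-P_1/2}{\sigma^2-P_1}-c_1(\Delta+\bar Q), \tag{17}$$

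for a constant $c_1$ of the same kind as $c$.

*Step 2: The cost of alignment.* We claim that

$$\Gamma\le C(\bar Q+\xi). \tag{18}$$

Let $f(\theta)=\mathsf I(X;Y^\theta|W)$. Then $f(\theta)\le i(\theta^2/s)\le i(1)$ and $\Gamma=i(1)-f(1)$. Denote conditional expectations given $(W,Y^\theta)$ by hats. Since $X$ is orthogonal to $\mathsf E[\zeta|X,Y^\theta]$, we have $\langle\hat X,\hat\zeta\rangle=-\langle\tilde x,\tilde z\rangle$. Applying (11) to $f=\mathsf h(Y^\theta|W)-\mathsf h(Y^\theta|X)$ gives

$$f'(\theta)=-2\langle\tilde x,\tilde z\rangle-\dot s\,\|\tilde z\|^2. \tag{19}$$

Fix $\theta$ and $\lambda\ge0$, and consider the observation

$$O=(O_1,O_2)=\big(Y^\theta/\sqrt s+\lambda X,\ \sqrt\varepsilon X+Z''\big).$$

Put $I_0=\mathsf I(X_2;aX_2+\sqrt sZ)$. The chain rule gives

$$\mathsf I(X,X_2;O|W)\ge i(\varepsilon)+I_0,\qquad \mathsf I(X,X_2;Y^\theta|W)=f(\theta)+I_0. \tag{20}$$

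Using fresh randomness, draw $(X',X_2',Z')$ from the conditional law of $(X,X_2,Z)$ given $(W,Y^\theta)$. By data processing, $\mathsf I(X',X_2';O|W)\le f(\theta)+I_0$.

We have $Y^\theta=\theta X'+aX_2'+\sqrt sZ'$. So, up to functions of $(X',X_2')$, the vectors $O_1$ and $O_2$ equal

$$Z'+\lambda(X-X')\qquad\text{and}\qquad Z''+\sqrt\varepsilon(X-X').$$

Moreover $\|X-X'\|^2=2\|\tilde x\|^2$, $\langle Z',X'\rangle=0$ and $\langle Z',X\rangle=\sqrt s\langle\hat\zeta,\hat X\rangle$. Use $\mathsf h(A)\le\|A\|^2-1$ for each of the two vectors. This gives

$$\begin{aligned}
\mathsf I(X,X_2;O|W)&\le\mathsf I(X',X_2';O|W)+\mathsf h(O_1|X',X_2')+\mathsf h(O_2|X',X_2')\\
&\le f(\theta)+I_0-2\lambda\sqrt s\langle\tilde x,\tilde z\rangle+2(\lambda^2+\varepsilon)\|\tilde x\|^2 .
\end{aligned}$$

Comparing with (20),

$$i(1)-f(\theta)+2\lambda\sqrt s\langle\tilde x,\tilde z\rangle\le\xi+2(\lambda^2+\varepsilon)\|\tilde x\|^2. \tag{21}$$

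Take $\lambda=\sqrt\varepsilon$. Since $f\le i(1)$ and $2\sqrt s\ge1$, we get $\langle\tilde x,\tilde z\rangle\le\xi/\sqrt\varepsilon+4\sqrt\varepsilon\|\tilde x\|^2$. As $8P_1\sqrt\varepsilon\le\frac12$, expanding $Q$ gives

$$Q(\theta)\ge\tfrac12\|\tilde x\|^2+\tfrac14P_1^2\|\tilde z\|^2-C\xi .$$

Thus $\|\tilde x\|^2+\|\tilde z\|^2\le C(Q+\xi)$, and (19) gives $|f'|\le C(Q+\xi)$.

Taking $\lambda=0$ in (21) gives $i(1)-f(\theta)\le C(Q(\theta)+\xi)$. Finally,

$$\Gamma\le i(1)-f(\theta)+\int_{1/2}^1|f'|$$

for every $\theta$. Averaging over $\theta$ proves (18).

*Step 3: The endpoint.* We have

$$Y^*:=2Y^{1/2}=X+2aX_2+\sqrt{s_*}Z,\qquad s_*=2+P_1-2k\ge2 .$$

Fix $M=\lceil64/c_1\rceil$, and take $a$ small enough that $\gamma^\sharp\le1/(16\Lambda)$. Split $[2a^2,\gamma^\sharp]$ into $M$ intervals of length $32a^2$. By monotonicity, the left end $\gamma$ of one of them satisfies

$$\pi_2(\gamma)-\pi_2(\gamma+32a^2)\le\frac{\pi_2(2a^2)-p}{M}\le\frac{\Delta}{Ma^2}. \tag{22}$$

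Let $G$ be the decorrelating genie for $2aX_2+\sqrt{s_*}Z$ with parameters $(\gamma,\pi_2(\gamma))$. It is independent of $(W,X)$, so

$$\mathsf I(W;Y^*)\le\mathsf I(W;Y^*|G)=\mathsf I(X;Y^*|G)-\mathsf I(X;Y^*,G|W). \tag{23}$$

For the first term, represent $Y^*$ by (12), where now $\alpha'^2\le16a^2$ and $s'\ge1$. Apply Lemma 2 with $U=G$, signal-to-noise ratio $\gamma_0$, $r=P_1-\delta$ and

$$v=s_*+4a^2\pi_2(\gamma)\in[\,2\sigma^2-P_1,\ \Lambda\,].$$

By Lemma 1(c) and (22), $\eta\le32\Delta/M$. By (10), $E_X(\gamma_0;r)\le\gamma_0\delta\le\delta/(4\Lambda)$. Also $\log(1+r/v)\le\log(1+P_1/v)-\delta/(2\Lambda)$. Hence

$$\mathsf I(X;Y^*|G)\le\log\frac{\sigma^2}{\sigma^2-P_1/2}-\frac\delta{4\Lambda}+\frac{c_1}2\Delta. \tag{24}$$

For the second term, $Y^*-2aG/\sqrt\gamma$ is $X$ plus independent Gaussian noise of variance at most $2s_*+8a^2/\gamma\le3\Lambda$. By concavity of $i$,

$$\mathsf I(X;Y^*,G|W)\ge i\Big(\frac1{3\Lambda}\Big)\ge i(\varepsilon)+\frac{\xi}{6\Lambda}\ge i(b^2)+\frac\xi{6\Lambda}. \tag{25}$$

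Combining (17) and (23)–(25),

$$\mathsf I(W;Y_1)+i(b^2)\le\log\frac{\sigma^2}{1+k}-c(\delta+\Delta+\bar Q+\xi).$$

Now (18) gives (15). ∎

### C. Second Bound: Receiver 2

Let $\pi_W=\pi_{X_2|W_2}$, $m_W=m_{X_2|W_2}$ and $E_W=E_{X_2|W_2}$. Put $\gamma_2=1/16$ and $\bar q=\pi_W(\gamma_2)$.

**Lemma 5.** *If $|b|\le c$, there is $\gamma_+\ge\gamma_2$ such that, with $q=\pi_W(\gamma_+)$,*

$$\mathsf h(Y_2|W_2)\ge\log(1+q+b^2P_1)+E_W(\gamma_+;q)-C|b|^3(\bar q-q)-C|b|\delta. \tag{26}$$

*Proof:* Write $Z_2=(Z_3+Z_4)/\sqrt2$.

*Step 1: Making the interference nearly Gaussian.* The profile $\pi_1$ drops by at most $\delta$ on $[0,\gamma_0]$. So there is an interval $[\gamma,\gamma+16b^2]\subseteq[0,\gamma_0]$ on which it drops by at most $Cb^2\delta$.

Let $r=\pi_1(\gamma)\in[P_1-\delta,P_1]$. Let $G$ be the decorrelating genie for $S=bX_1+Z_3/\sqrt2$ with parameters $(\gamma,r)$, and put $N=S-\mathsf E[S|G]$. Then $\|N\|^2=v_0:=\frac12+b^2r$.

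In (12) we have $\alpha'^2\le4b^2$ and $s'\ge\frac14$. Lemma 1(b) and (c) give $1/J(N|G)\ge v_0-Cb^4\delta$. Hence

$$v_0^2J(N|G)-v_0\le Cb^4\delta. \tag{27}$$

With $Y=X_2+Z_4/\sqrt2+N$, we have $\mathsf h(Y_2|W_2)\ge\mathsf h(Y|W_2,G)$.

*Step 2: Replacing it by Gaussian noise.* Put $v=1+b^2r\le2$ and $\beta=1-\gamma_2v$. Let $F=\sqrt{\gamma_2}X_2+N_F$ be the genie (12) for $X_2+Z_4/\sqrt2$ with $\lambda=v$. Then

$$Y=T+N+v\sqrt{\gamma_2}F,\qquad T=\beta X_2+\sqrt{\tfrac12-\gamma_2v^2}\,Z',$$

and $(W_2,F,T)$ is independent of $(G,N)$. Since $\|F-\sqrt{\gamma_2}Y\|^2=1-2\gamma_2v+\gamma_2v=\beta$, we get

$$\begin{aligned}
\mathsf h(Y|W_2,G)&=\mathsf h(F|W_2)+\mathsf h(Y|F,W_2,G)-\mathsf h(F|Y,W_2,G)\\
&\ge\int_0^{\gamma_2}m_W+\mathsf h(T+N|F,W_2,G)-\log\beta .
\end{aligned}$$

Apply Lemma 3 with $U=(F,W_2)$ and $\kappa=|b|^3$. Here $\tau+v_0=\beta^2m_W(\gamma_2)+\beta v$. The vector $T+\sqrt{v_0-\kappa}Z$ is $\beta X_2$ plus Gaussian noise of variance $\beta v-\kappa$. Its entropy given $U$ is therefore

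$$\log(\beta v-\kappa)+\int_{\gamma_2}^{\gamma_+}m_W,\qquad\text{where }\ \gamma_+=\gamma_2+\frac{\beta^2}{\beta v-\kappa}.$$

Put $\phi(x)=\log\dfrac{\beta^2x+\beta v}{\beta^2x+\beta v-\kappa}$. Using (10) and (27),

$$\mathsf h(Y_2|W_2)\ge\log(1+\gamma_+q)+\log\frac{\beta v-\kappa}{\beta}+\phi\big(m_W(\gamma_2)\big)+E_W(\gamma_+;q)-C|b|\delta. \tag{28}$$

Let $x_0=q/(1+\gamma_2q)$. Since $|\phi'|\le C\kappa$ and $0\le m_W(\gamma_2)-x_0\le\bar q-q$, replacing $m_W(\gamma_2)$ by $x_0$ costs at most $C\kappa(\bar q-q)$. We also have

$$\beta^2x_0+\beta v-\kappa=\frac{(\beta v-\kappa)(1+\gamma_+q)}{1+\gamma_2q},\qquad \beta^2x_0+\beta v=\frac{\beta(q+v)}{1+\gamma_2q}.$$

So after this replacement the first three terms in (28) add up to $\log(q+v)$, which is at least $\log(1+q+b^2P_1)-b^2\delta$. ∎

### D. Proof of Theorem 1

We first show that there is a constant $\mu_0=c<1$ such that, for $|a|,|b|\le c$,

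$$\mathsf R_1+\mu\mathsf R_2\le\max_{0\le q\le p\le P_2}\Phi_\mu(p,q),\qquad 0\le\mu\le\mu_0, \tag{29}$$

where $\Phi_\mu=2r_1+2\mu r_2$.

Take $p$ from Lemma 4 and $q,\bar q$ from Lemma 5. Since $\gamma^\sharp\le\gamma_2$, Lemma 1(a) gives $0\le q\le\bar q\le p\le P_2$. Abbreviate $e=C|b|^3(\bar q-q)+C|b|\delta$.

*Rate of user 1.* Revealing $X_2$ shows that $\mathsf I(X_1;Y_2|W_1,W_2)\le i(b^2)$. Therefore

$$\mathsf I(W_1;Y_2|W_2)\ge\mathsf h(Y_2|W_2)-\mathsf h(X_2+Z_2|W_2)-i(b^2).$$

Here $\mathsf h(X_2+Z_2|W_2)=\log(1+q)+E_W(1;q)$. By (10) and monotonicity of $\pi_W$, the function $E_W(\cdot\,;q)$ is largest at $\gamma_+$. Lemmas 4 and 5 now give

$$\mathsf R_1\le2r_1(p,q)-c(\delta+\Delta+\Gamma)+e. \tag{30}$$

*Rate of user 2.* Apply Lemma 2 to $Y_2$ with $v=1+b^2P_1$, $\gamma=\gamma^\sharp$ and $r=p$. Since $2b^2\le\gamma_0$, we have $\eta\le2b^2\delta$. Adding $\mathsf h(bX_1+Z_2)\le\log v$,

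$$\mathsf h(Y_2)\le\log(1+p+b^2P_1)+E_{X_2}(\gamma^\sharp;p)+2b^2\delta .$$

By (14),

$$\mathsf I(W_2;Y_1|W_1)\ge\log\frac{1+a^2p}{1+a^2q}+E_{X_2}(a^2;p)-E_W(a^2;q)-\Gamma .$$

By (10) and monotonicity of the profiles,

$$E_{X_2}(\gamma^\sharp;p)-E_{X_2}(a^2;p)\le\frac{\gamma^\sharp}{a^2}\Delta\le C\Delta,\qquad E_W(\gamma_+;q)-E_W(a^2;q)\ge c(\bar q-q).$$

The second inequality keeps only the interval $[1/32,1/16]$ in the integral. Combining these bounds with Lemma 5,

$$\mathsf R_2\le2r_2(p,q)+C\Delta+\Gamma-c(\bar q-q)+e. \tag{31}$$

*Weighted sum.* Add $\mu$ times (31) to (30). For $\mu\le\mu_0$ and $|b|\le c$, the coefficients of $\delta$, $\Delta$ and $\Gamma$ are nonpositive. Thus

$$\mathsf R_1+\mu\mathsf R_2\le\Phi_\mu(p,q)+(C_2|b|^3-c_2\mu)(\bar q-q) \tag{32}$$

for some constants $c_2,C_2$.

If $c_2\mu\ge C_2|b|^3$, this proves (29). Otherwise $\mu\le C|b|^3$, and for small $b$

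$$\frac{\partial\Phi_\mu}{\partial q}\ge\frac{b^2P_1}{(1+q)(1+q+b^2P_1)}-\mu\ge cb^2-C|b|^3\ge C_2|b|^3$$

throughout $0\le q\le P_2$. The right side of (32) is then at most $\Phi_\mu(p,\bar q)$, which again proves (29).

*The remaining directions.* At $\mu=\mu_0$, for small $a,b$,

$$\frac{\partial\Phi_{\mu_0}}{\partial p}\ge\frac{\mu_0}{2+P_2}-2a^2>0,\qquad \frac{\partial\Phi_{\mu_0}}{\partial q}\le b^2P_1+a^2-\frac{\mu_0}{2+P_2}<0 .$$

So the maximum in (29) is attained at $R_t^*=r_t(P_2,0)$. This operating point treats the two users alike. By symmetry, every pair in $\mathbb C$ satisfies both

$$R_1+\mu_0R_2\le R_1^*+\mu_0R_2^*\qquad\text{and}\qquad\mu_0R_1+R_2\le\mu_0R_1^*+R_2^* .$$

Nonnegative combinations give $R_1+\mu R_2\le R_1^*+\mu R_2^*$ for $\mu_0\le\mu\le1/\mu_0$.

Together with (29) and its mirror image, this shows that the support function of $\mathbb C$ is at most that of $\mathbb R_{\rm AN}$ in every nonnegative direction. The set $\mathbb R_{\rm AN}$ is compact, convex and closed downward in the nonnegative quadrant. Hence $\mathbb C\subseteq\mathbb R_{\rm AN}$. ∎

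### E. Proof of Theorem 2

Let $D_t(\gamma)=-E_{X_t}(\gamma;P_t)$, which is nonnegative and nondecreasing. For $0<u\le\gamma$ put $\ell=(P_t+1/\gamma)/(P_t+1/u)$. The entropy power inequality and convexity give

$$e^{-D_t(u)}\ge\ell e^{-D_t(\gamma)}+1-\ell\ge e^{-\ell D_t(\gamma)}.$$

In particular,

$$D_t(u)\le u\,(P_t+\tfrac52)\,D_t(\tfrac25),\qquad u\le\tfrac25. \tag{33}$$

By (14) and its mirror image, $\mathsf R_1+\mathsf R_2\le A_1+A_2$, where

$$\begin{aligned}
A_1&=\mathsf I(W_1;Y_1)-\mathsf I(W_1;bX_1+Z_2)+\Gamma\\
&=\mathsf I(X_1;Y_1)-\mathsf I(X_1;bX_1+Z_2)+\big[i(b^2)+i(1)-2\,\mathsf I(X_1;Y_1|W_1)\big]
\end{aligned}$$

and $A_2$ is defined symmetrically.

Apply Lemma 2 with $v=1+a^2P_2\le1.1$, $\gamma=\frac25$ and $r=P_1$. Then $\eta=D_2\big(a^2/(1-\gamma v^2)\big)\le D_2(2a^2)$. So the first two terms of $A_1$ total at most

$$2r_1(P_2,0)-D_1(\tfrac25)+D_2(2a^2)+D_1(b^2).$$

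To bound the bracket, let $G$ be the decorrelating genie for $S=aX_2+Z_1$ with parameters $\gamma=\frac32a^2$ and $r=P_2$. The vector $Y_1-aG/\sqrt\gamma$ is $X_1$ plus independent Gaussian noise of variance

$$1+\frac{a^2}\gamma+2a^2P_2\le\frac{28}{15}\le\frac2{1+b^2},$$

where we used $b^2\le1/20$. By concavity of $i$,

$$i(b^2)+i(1)\le2\,\mathsf I(X_1;Y_1,G|W_1)\le2\,\mathsf I(X_1;Y_1|W_1)+2\,\mathsf I(G;S).$$

The last step uses $\mathsf I(X_1;G|Y_1,W_1)\le\mathsf I(X_1,Y_1;G|W_1)=\mathsf I(G;S)$.

In (12) we have $u:=\alpha'^2/s'\le1.15^2a^2/0.985\le\frac32a^2$. By (10) and (13),

$$\mathsf h(S)=\log(1+a^2P_2)-D_2(a^2),\qquad \mathsf h(S|G)=\log(1+a^2P_2)-D_2(\gamma+u)+D_2(\gamma).$$

So the bracket is at most $2D_2(3a^2)-2D_2(a^2)$.

In $A_1+A_2$, the terms containing $D_2$ therefore total at most

$$D_2(2a^2)+2D_2(3a^2)-D_2(\tfrac25)\le\big[8a^2(P_2+\tfrac52)-1\big]D_2(\tfrac25)\le0,$$

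by (33) and the hypothesis. The same holds for $D_1$. Hence $R_1+R_2\le r_1(P_2,0)+r_2(P_2,0)$, and this rate is achievable by (4). ∎

## V. Inner Bound

We now prove Theorem 3. Transmitter 1 carries its message in a coset of a lattice. Transmitter 2 sends points of a scaled copy of the same lattice, on top of its Gaussian jamming.

### A. Parameters and Lattices

Write $p=p^*$, and put

$$\nu=1+a^2p,\qquad \beta=\frac P{P+\nu},\qquad v=\frac{P(1+p)}{1+p+a^2P}.$$

Then $\log\frac v{\beta\nu}=2r_1(p,p)>0$. We claim that

$$\beta\nu<v<\beta P,\qquad a^2\beta^2(1+p+a^2P)<v. \tag{34}$$

The inequality $v<\beta P$ is the first half of (9). Since (6) vanishes at $p^*$, we have $\beta(1+p+a^2P)=\nu P/(1+p)$. The last inequality in (34) is thus equivalent to $a^2\nu^2P<(1+p)^3$. This follows from $\nu<1+p$ and the second half of (9).

By [28], there are lattices $\mathcal L\subset\mathbb R^n$ of covolume $(2\pi ev)^{n/2}$, with nearest-point maps $\mathcal Q$, such that as $n\to\infty$:

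- the packing radius is at least $(\frac12-o(1))\sqrt{nv}$;
- the covering radius is $(1+o(1))\sqrt{nv}$;
- $\Pr[\mathcal Q(\sqrt sZ)\ne0]\to0$ for each fixed $s<v$.

Adding noise uniform on the packing ball shows that an $\mathcal L$-valued vector $A$ has entropy $O\big(n\log(2+\|A\|^2)\big)$. Apply this to $\mathcal Q(\sqrt sZ)$ conditioned on being nonzero, an event of probability $\epsilon_n\to0$. We get

$$H(\mathcal Q(\sqrt sZ))\le\log2+O\big(n\epsilon_n\log(2/\epsilon_n)\big)=o(n),\qquad s<v. \tag{35}$$

Consequently,

$$\mathsf h(\sqrt sZ\bmod\mathcal L)\to\log\min(s,v). \tag{36}$$

For $s<v$ this follows from (35). For $s\ge v$ it follows because the left side is nondecreasing in $s$ and at most $\log v$.

### B. The Scheme

For a large constant $L$, choose

$$X_1=\sqrt PZ_3,\quad V_1=X_1\bmod\mathcal L,\qquad V_2=\mathcal Q(\sqrt LZ_4),\quad X_2=\frac{V_2}{a\beta}+\sqrt pZ_5 .$$

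Then $\beta Y_1=\beta T+V_2$, where $T=X_1+a\sqrt pZ_5+Z_1$. The vector $X_1-\beta T$ is Gaussian with variance $\beta\nu$ and is independent of $(T,V_2)$. Moreover,

$$V_1=\big(\beta Y_1+(X_1-\beta T)\big)\bmod\mathcal L .$$

Thus $V_1$ and $V_2$ are independent given $Y_1$. By (36), $\mathsf I(V_1;Y_1)\to\log v-\log\beta\nu=2r_1(p,p)$.

Given $(Y_2,V_2)$, the vector $X_1$ is Gaussian with variance $v$. So (36) also gives $\mathsf I(V_1;Y_2|V_2)\to0$. The first rate in (3) therefore tends to $r_1(p,p)$, for every $L$.

For user 2, the vector $a\beta Y_2$ is $V_2$ plus independent Gaussian noise of variance less than $v$, by (34). Hence $H(V_2|Y_2)=o(n)$ by (35). Also $H(V_2)\ge h(\sqrt LZ_4)-\frac n2\log 2\pi ev$. Therefore

$$\mathsf I(V_2;Y_2)\ge\log(L/v)-o(1).$$

Since $V_1$ and $V_2$ are independent, both unconditionally and given $Y_1$,

$$\mathsf I(V_2;Y_1|V_1)=\mathsf I(V_2;Y_1)\le\log\Big(1+\frac{(\sqrt L+\sqrt v)^2}{\beta P}\Big)+o(1).$$

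As $L\to\infty$, the difference of these two bounds tends to $\log(\beta P/v)>0$. Fix $L$ for which it is positive.

This scheme needs only finite power at transmitter 2. Time-share it with pure Gaussian jamming at power $p<P$, which achieves $(r_1(p,p),0)$. For a small enough positive fraction of time in the lattice scheme, the average power is at most $P$. So $(r_1(p,p),R_2)\in\mathbb C$ for some $R_2>0$.

### C. Comparison with Artificial Noise

The function $r_1$ is strictly increasing in $q$. By Example 1, it reaches the value $r_1(p^*,p^*)$ only at $(p^*,p^*)$, where $r_2=0$. Lowering the power of transmitter 1 only reduces $r_1$. With the roles exchanged, the rate of user 1 is at most $r_1(0,0)<r_1(p^*,p^*)$.

Hence every point of $\mathbb R_{\rm AN}$ with $R_1=r_1(p^*,p^*)$ has $R_2=0$. This proves Theorem 3. ∎

## VI. Conclusion

Gaussian wiretap codes with artificial noise achieve the whole secrecy capacity region of the Gaussian interference channel when the cross gains are small enough. Without any jamming they achieve the sum capacity over a larger, explicit range. For the symmetric channel at high power $P$, the scheme is optimal for gains below a fixed negative power of $P$ and suboptimal at gain $2P^{-3/4}$. The exact threshold, and the capacity region beyond it, remain open.

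## Appendix

*Proof of Lemma 1.* (a) Let $\Sigma_\gamma$ be the conditional covariance matrix of $X$ given $(U,\sqrt\gamma X+Z)$. For $\gamma>0$ we have $m'(\gamma)=-\frac1n\mathsf E\operatorname{tr}\Sigma_\gamma^2$ [21], [22]. By Cauchy–Schwarz this is at most $-m(\gamma)^2$. Hence $1/\pi=1/m-\gamma$ is nondecreasing wherever $m>0$. Linear estimation gives $\pi(\gamma)\le\pi(0)=\operatorname{Var}(X|U)$. Conditioning reduces $m$, and hence $\pi$.

(b) By (11), $J(Y|U)=1/s-\alpha^2m_{X|U}(\alpha^2/s)/s^2=1/u$. Also $\mathsf h(Y|U)=\log u+E_{X|U}(\alpha^2/s;r)$ with $r=\pi_{X|U}(\alpha^2/s)$. The last term is nonnegative by (10) and (a).

(c) We have $m_{X|G}(t)=m_X(\gamma+t)$. So $\pi_{X|G}(t)=g(\pi_X(\gamma+t))$, where $g(x)=x/(1+\gamma x)$ is increasing and 1-Lipschitz. ∎

*Proof of Lemma 2.* Use the genie (12) for $X+\sqrt sZ$ with $\lambda=v$, and put $\beta=1-\gamma v$. Then

$$Y=\beta X+N+v\sqrt\gamma G,\qquad N=\alpha T+\sqrt{s-\gamma v^2}Z' .$$

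The pair $(U,N)$ is independent of $(X,G)$, and $\operatorname{Var}(N|U)\le\beta v$. Hence

$$\begin{aligned}
\mathsf I(X;Y|U)&\le\mathsf I(X;G)+\mathsf h(\beta X+N|G,U)-\mathsf h(N|U)\\
&\le\log(1+\gamma r)+E_X(\gamma;r)+\log\Big(\frac{\beta^2r}{1+\gamma r}+\beta v\Big)-\mathsf h(N|U)\\
&=\log(1+r/v)+E_X(\gamma;r)+\log(\beta v)-\mathsf h(N|U).
\end{aligned}$$

This is the first claim. By Lemma 1(a) and (b), $\mathsf h(N|U)\ge\log\big(s-\gamma v^2+\alpha^2\pi_{T|U}(2\alpha^2/s)\big)$. The bound on $\eta$ follows from $\log(x/y)\le(x-y)/y$. ∎

*Proof of Lemma 3.* Subtract the conditional means of $T$ and $N$. For $0\le\theta\le1$ let

$$Y_\theta=T+\theta N+\sqrt{(1-\theta)((1+\theta)v_0-\kappa)}\;Z .$$

Its variance is $w_\theta=\tau+v_0-(1-\theta)\kappa$. Let $\rho$ be its score given $(U,G)$, let $\rho_N$ be the score of $N$ given $G$, and put $d=N+v_0\rho_N$.

Since $\langle\rho_N,N\rangle=-1$, we have $\|d\|^2=v_0^2J(N|G)-v_0$ and $\langle d,Y_\theta\rangle=0$. The projection identity for scores [23] gives $\mathsf E[\rho_N|Y_\theta,U,G]=\theta\rho$. So by (11),

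$$\frac d{d\theta}\mathsf h(Y_\theta|U,G)=-2\langle N,\rho\rangle+(\kappa-2\theta v_0)\|\rho\|^2=\kappa\|\rho\|^2-2\langle d,\rho\rangle .$$

Put $\rho_0=\rho+Y_\theta/w_\theta$. Then $\|\rho\|^2=1/w_\theta+\|\rho_0\|^2$ and $\langle d,\rho\rangle=\langle d,\rho_0\rangle$. The derivative is thus at least $\kappa/w_\theta-\|d\|^2/\kappa$. Integrating over $[0,1]$ proves the lemma. ∎

## References

[1] R. Liu, I. Marić, P. Spasojević, and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, vol. 54, 2008; arXiv:cs/0702099.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[3] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[4] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

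[5] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[6] R. Liu, T. Liu, H. V. Poor, and S. Shamai, "Multiple-input multiple-output Gaussian broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[7] X. He and A. Yener, "Providing secrecy with structured codes: Two-user Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[8] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[9] J. Chen, "Secure communication over interference channel: To jam or not to jam?" arXiv:1810.13256.

[10] Y.-C. Chan and S. A. Jafar, "Secure GDoF of the Z-channel with finite precision CSIT: How robust are structured codes?" arXiv:2011.12947.

[11] X. Tang, R. Liu, P. Spasojević, and H. V. Poor, "Interference assisted secret communication," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

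[12] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," arXiv:1812.10457.

[13] R. Etkin, D. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[14] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[15] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[16] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[17] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

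[18] X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489.

[19] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[20] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[21] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[22] R. Bustin, M. Payaró, D. P. Palomar, and S. Shamai, "On MMSE crossing properties and implications in parallel vector Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[23] N. M. Blachman, "The convolution inequality for entropy powers," *IEEE Trans. Inf. Theory*, vol. 11, 1965.

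[24] R. Eldan, "Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation," *Probab. Theory Related Fields*, vol. 176, 2020.

[25] S. Verdú, "Mismatched estimation and relative entropy," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[26] U. Erez and R. Zamir, "Achieving ½ log(1+SNR) on the AWGN channel with lattice encoding and decoding," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[27] C. Ling, L. Luzzi, J.-C. Belfiore, and D. Stehlé, "Semantically secure lattice codes for the Gaussian wiretap channel," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[28] U. Erez, S. Litsyn, and R. Zamir, "Lattices which are good for (almost) everything," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
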